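\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\qed{{$\square$}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\h{{\mathfrak h}}
\def\so{{\mathfrak{so}}}
\def\vac{{\bf 1}}
\def\wt{{\rm wt}\,}
\def\Vac{{\rm Vac}}

\begin{document}

\begin{center}
{\Large Finite generation and automorphism groups of rational vertex operator algebras in prime characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In every odd characteristic we construct rational vertex operator algebras of CFT type which are not finitely generated, not $C_2$-cofinite and not regular. Their automorphism groups are not algebraic, and they have derivations which are not inner. The construction rests on a Frobenius twist and does not apply in characteristic zero.
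\end{abstract}

\section{Introduction}

A basic problem about vertex operator algebras (VOAs) is to decide how much finiteness follows from rationality. We study it over an algebraically closed field $F$ of odd characteristic $p$, in the framework of [B] and [DR1].

\begin{de}
A {\it graded vertex algebra} is a vertex algebra $V=\bigoplus_{n\ge0}V_n$ over $F$ with $\dim V_n<\infty$, $V_0=F\vac$ and $u_mV_n\subseteq V_{n+\wt u-m-1}$ for homogeneous $u$. Thus CFT type is always assumed. It is a {\it VOA} if it has a Virasoro element $\omega\in V_2$ such that $L(-1)u=u_{-2}\vac$ for all $u$ and $L(0)$ acts on $V_n$ as $n$.

A weak module is {\it admissible} if it has a compatible grading $M=\bigoplus_{n\ge0}M(n)$. We call $V$ {\it rational} if every admissible module is a direct sum of irreducible admissible modules, and {\it regular} if every weak module is such a sum. We call $V$ {\it $C_2$-cofinite} if the span $C_2(V)$ of all $u_{-n}v$ with $n\ge2$ has finite codimension.
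\end{de}

Automorphisms of a VOA are required to preserve the grading and to fix $\omega$. Derivations are required to preserve the grading and to kill $\omega$. Put $o(v)=v_{\wt v-1}$ for homogeneous $v$ and extend linearly. As in [DG], a derivation is {\it inner} if it equals $o(v)$ for some $v\in V$. We write $Aut(V)$, $Der(V)$ and $IDer(V)$ for the automorphisms, derivations and inner derivations.

Dong and Griess [DG] proved that a finitely generated VOA over $\C$ has an algebraic automorphism group. Their paper records three expectations about a rational VOA $V$ of CFT type:
\begin{itemize}
\item[(a)] $V$ is finitely generated, so that $Aut(V)$ is algebraic;
\item[(b)] $V$ is regular;
\item[(c)] every derivation of $V$ is inner.
\end{itemize}
Over $\C$, statement (a) is a theorem of Dong and Zhang [DZ]. Statement (b) goes back to [Z] and [DLM]. By [L] and [ABD] it is equivalent to $C_2$-cofiniteness of $V$; see [SY] for algebras generated in low weights. Han [H2] proves (c) when $V$ is simple and $C_2$-cofinite, and an earlier preprint [H1] states it without $C_2$-cofiniteness. The theorem of [DG] has been extended to finitely generated vertex algebras over noetherian rings [GMP], so all three statements are natural over $F$.

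Our main result is that all three are false over $F$, and that counterexamples exist which agree with any given rational VOA up to any given weight.

\begin{thm}\label{main}
Let $U$ be a rational VOA over $F$ and let $N\ge0$. There are continuum many pairwise nonisomorphic VOAs $V\supset U$, with the same Virasoro element as $U$ and with $V_n=U_n$ for $n\le N$, such that:
\begin{enumerate}
\item $V$ is rational, and its category of admissible modules is equivalent to that of $U$;
\item $V$ is not finitely generated, not $C_2$-cofinite and not regular;
\item $Aut(V)$ is not isomorphic to a linear algebraic group over $F$;
\item $Der(V)/IDer(V)$ is infinite dimensional.
\end{enumerate}
\end{thm}

One may take for $U$ a simple Heisenberg VOA of Li and Mu [LM]. Then $V$ is simple and is its own only irreducible admissible module. For $p\ne7$ one may take the Virasoro VOA $L(\frac12,0)$, which is rational by [DR2], and obtain examples with $V_1=0$.

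This falls short of the original problem. We have not settled (b) over $\C$, and we add nothing to (c) there. Our examples exist because $L(0)$ sees weights only modulo $p$, so that a large noncommutative subalgebra can commute with $\omega$.

The construction substitutes $z^p$ for $z$ in the vertex operators and takes an infinite tensor product of iterated twists. It is modelled on Cartier descent and on Steinberg's tensor product theorem [S]. The factors we use, and their complete reducibility, are due to Li and Mu [LM]; we include a short proof. We know of no earlier use of the twist for (a), (b) or (c).

Section 2 defines the twist and determines its modules. Section 3 treats rationality of infinite tensor products. Section 4 proves Theorem \ref{main}. Section 5 computes $Aut(V)$, $Der(V)$ and $IDer(V)$ exactly for a family of examples.

\section{Frobenius twists}

We use two standard facts, whose proofs involve no division and so hold over $F$ (cf.\ [FB], [LL]).

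First, put $D_ju=u_{-j-1}\vac$. On every weak module,
\begin{equation}\label{der}
Y(D_ju,z)=\partial^{(j)}Y(u,z),\qquad\hbox{where }\ \partial^{(j)}z^n=\binom nj z^{n-j}.
\end{equation}

Second, the Jacobi identity on $M$ is equivalent to the following condition.
\begin{itemize}
\item[(J)] For $u,v\in V$ and $w\in M$ there are $r\ge0$ and $f\in M[[x,y]]$ such that
$$Y(u,x)Y(v,y)w,\qquad Y(v,y)Y(u,x)w,\qquad Y(Y(u,t)v,y)w$$
are the expansions of $f/(xy(x-y))^r$ in $M((x))((y))$, $M((y))((x))$ and $M((y))((t))$ respectively, where $x=y+t$.
\end{itemize}

\begin{de}
Let $C$ be a graded vertex algebra and $q$ a power of $p$. The {\it Frobenius twist} $C^{[q]}$ is the space $C$ with the same vacuum, with vertex operators $Y^{[q]}(u,z)=Y(u,z^q)$, and with $C_n$ placed in weight $qn$.
\end{de}

\begin{lem}\label{twist}
\begin{enumerate}
\item $C^{[q]}$ is a graded vertex algebra, on which $D_j=0$ unless $q$ divides $j$.
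\item The rule $Y_M(u,z)\mapsto Y_M(u,z^q)$ is a bijection from weak $C$-module structures on a vector space $M$ to weak $C^{[q]}$-module structures on $M$.
\item A graded vertex algebra on which $D_1=0$, and whose weights are all divisible by $p$, is of the form $C^{[p]}$.
\end{enumerate}
\end{lem}

\pf Substitute $x^q,y^q,t^q$ for $x,y,t$ in (J). Since $(y+t)^q=y^q+t^q$, this substitution commutes with the three expansions. So the twisted operators satisfy (J), with $qr$ in place of $r$. The vacuum and grading axioms are clear, and $Y^{[q]}(u,z)\vac=\sum_jz^{qj}D_ju$. This proves (1) and shows that the rule in (2) is well defined. It is obviously injective.

Conversely, suppose that the vertex operators of an algebra and of a module $M$ are series in $z^q$. In (J) we may take $r$ divisible by $q$. Then
$$f=(xy(x-y))^rY(u,x)Y(v,y)w$$
involves only powers of $x^q$ and $y^q$, say $f=g(x^q,y^q)$. The substitution above is injective on each of the three spaces of series. Hence the operators obtained by replacing $z^q$ by $z$ satisfy (J), with $g$ and $r/q$.

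To finish (2), let $M$ be a weak $C^{[q]}$-module. Let $n$ be an integer not divisible by $q$, and write $n=p^sm$ with $p\nmid m$, so that $p^s<q$. From $(1+x)^n=(1+x^{p^s})^m$ we get $\binom n{p^s}=m\ne0$ in $F$. By (1) and (\ref{der}), $\partial^{(p^s)}Y_M(u,z)=0$. So $z^n$ does not occur in $Y_M(u,z)$, and the previous paragraph applies.

In (3), equation (\ref{der}) with $j=1$ shows that the vertex operators are series in $z^p$. Replace $z^p$ by $z$ and divide all weights by $p$. \qed

\begin{rem}
Over $\C$ the substitution $z\mapsto z^q$ produces poles at $x=\zeta y$ for all $q$-th roots of unity $\zeta$, and locality is lost. This is why the construction is confined to prime characteristic.
\end{rem}

\begin{lem}\label{voa}
If $U$ is a VOA and $C$ is a graded vertex algebra, then $U\otimes C^{[p]}$ is a VOA with Virasoro element $\omega\otimes\vac$.
\end{lem}

\pf We have $D_1=D_1\otimes1+1\otimes D_1=L(-1)\otimes1$. The weights of the second factor vanish in $F$, so $L(0)\otimes 1$ acts on the weight $n$ space as $n$. \qed

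\section{Rationality}

\begin{de}
A graded vertex algebra $C$ is {\it holomorphic} if it is irreducible as an admissible module, and every admissible module is a direct sum of copies of $C$ with shifted gradings.
\end{de}

A vector $w$ in a weak $C$-module $M$ is {\it vacuum-like} if $u_nw=0$ for all $u\in C$ and $n\ge0$. We denote the space of these vectors by $\Vac_C(M)$. The identity
$$(u_mv)_nw=\sum_{i\ge0}(-1)^i\binom mi\bigl(u_{m-i}v_{n+i}w-(-1)^mv_{m+n-i}u_iw\bigr)$$
has two familiar consequences (cf.\ [LL]). It suffices to test the condition on generators of $C$. Also, if $w$ is vacuum-like, then $u\mapsto u_{-1}w$ is a module homomorphism $C\to M$.

\begin{lem}\label{vac}
Let $C$ be holomorphic.
\begin{enumerate}
\item For every admissible $C$-module $M$, the map $C\otimes\Vac_C(M)\to M$, $u\otimes w\mapsto u_{-1}w$, is an isomorphism, and $M(0)\subseteq\Vac_C(M)$.
\item For any graded vertex algebra $U$, the functor $X\mapsto X\otimes C$ is an equivalence from admissible $U$-modules to admissible $U\otimes C$-modules. In particular, $U\otimes C$ is rational, or holomorphic, if $U$ is.
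\item $C^{[q]}$ is holomorphic. In an admissible $C^{[q]}$-module, every vector of degree less than $q$ is vacuum-like.
\end{enumerate}
\end{lem}

\pf A nonzero vacuum-like vector of positive weight in $C$ would generate a proper graded submodule. So $\Vac_C(C)=F\vac$. Hence (1) holds for a shifted copy of $C$, and therefore in general.

Let $M$ be an admissible $U\otimes C$-module. The modes of $U$ commute with those of $C$, so $\Vac_C(M)$ is an admissible $U$-module. Since $Y(u\otimes v,z)=Y(u\otimes\vac,z)Y(\vac\otimes v,z)$, the isomorphism in (1) is one of $U\otimes C$-modules. Thus $\Vac_C$ is inverse to the functor in (2).

Let $M$ be an admissible $C^{[q]}$-module. By Lemma \ref{twist}(2), it comes from a weak $C$-module, and all nonzero modes change degrees by multiples of $q$. So $M$ is the direct sum of the submodules $M^r=\bigoplus_{n\ge0}M(qn+r)$ for $0\le r<q$. Each $M^r$, graded by $n$, is an admissible $C$-module with degree zero part $M(r)$. Now (3) follows from the hypothesis on $C$ and from (1). \qed

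\medskip

We can now show that twists account for all conformal extensions of a holomorphic VOA.

\begin{prop}\label{ext}
Let $U$ be a holomorphic VOA. Up to isomorphism, the VOAs which contain $U$ and have the same Virasoro element are exactly the algebras $U\otimes C^{[p]}$, where $C$ is a graded vertex algebra.
\end{prop}

\pf One direction is Lemma \ref{voa}. Let $V$ be such an extension and put $Z=\Vac_U(V)$. This is the commutant of $U$, hence a graded subalgebra. By Lemma \ref{vac}(1), the homomorphism of vertex algebras $U\otimes Z\to V$ is bijective. Both $L(-1)=\omega_0$ and $L(0)=\omega_1$ vanish on $Z$. So $D_1=0$ on $Z$, and the weights of $Z$ are divisible by $p$. Apply Lemma \ref{twist}(3). \qed

\medskip

Let $C_1,C_2,\dots$ be graded vertex algebras. We write $\bigotimes_{k\ge1}C_k^{[p^k]}$ for the union of the finite tensor products, under the inclusions $v\mapsto v\otimes\vac$. Only factors with $p^k\le n$ contribute to weight $n$, so this union is a graded vertex algebra. It is the twist by $p$ of $\bigotimes_{k\ge1}C_k^{[p^{k-1}]}$.

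\begin{thm}\label{inf}
If every $C_k$ is holomorphic, then $C=\bigotimes_{k\ge1}C_k^{[p^k]}$ is holomorphic.
\end{thm}

\pf Let $A^K$ be the product of the first $K$ factors. It is holomorphic by Lemma \ref{vac}(2) and (3). A nonzero graded submodule of $C$ meets some $A^K$ nontrivially and hence contains $\vac$. So $C$ is irreducible.

Let $M$ be an admissible $C$-module and let $n\ge0$. Choose $K$ with $p^{K+1}>n$. By Lemma \ref{vac}(1), $M(n)$ is spanned by vectors $a_{-1}w$, where $a\in A^K$ and $w$ is homogeneous of degree at most $n$ and vacuum-like for $A^K$. By Lemma \ref{vac}(3), such a $w$ is also vacuum-like for every factor $C_k^{[p^k]}$ with $k>K$. It is therefore vacuum-like for $C$, and $a_{-1}w$ lies in the image of a homogeneous homomorphism $C\to M$.

Thus $M$ is a sum of shifted copies of the irreducible module $C$, and so it is a direct sum of such copies. \qed

\begin{prop}\label{bad}
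In Theorem \ref{inf}, suppose that $C_k\ne F\vac$ for infinitely many $k$. For any VOA $U$, the VOA $V=U\otimes C$ is not finitely generated, not $C_2$-cofinite and not regular.
\end{prop}

\pf Any finite subset of $V$ lies in one of the proper subalgebras $U\otimes A^K$. So $V$ is not finitely generated.

For homogeneous $u,v$ and $n\ge2$, the weight of $u_{-n}v$ exceeds those of $u$ and $v$. By induction on weight, a graded complement to $C_2(V)$ generates $V$. So $V$ is not $C_2$-cofinite.

Choose nonzero homogeneous vectors $w_k\in C_k^{[p^k]}$, of positive weight whenever $C_k\ne F\vac$. Let $M$ be the union of the spaces $U\otimes A^K$ under the inclusions $m\mapsto m\otimes w_{K+1}$. Each element of $V$ acts on only finitely many factors, so $M$ is a weak $V$-module. Every nonzero vector of $M$ has the form
$$m\otimes w_{K+1}\otimes w_{K+2}\otimes\cdots,$$
and so fails to be vacuum-like for infinitely many of the factors. In an admissible $V$-module, by Lemma \ref{vac}(3), every vector is vacuum-like for all but finitely many factors. Hence $M$ has no nonzero admissible submodule, and $V$ is not regular. \qed

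\section{Automorphism groups and derivations}

We first recall the algebras of [LM]. Let $\h$ be a finite dimensional space with a nondegenerate symmetric bilinear form and an orthonormal basis $h_1,\dots,h_d$. The Heisenberg VOA is the polynomial ring
$$S(\h)=F[\,h_i(-n)\mid 1\le i\le d,\ n\ge1\,],$$
with $[a(m),b(n)]=m(a,b)\delta_{m+n,0}$ and $\omega=\frac12\sum_ih_i(-1)^2$. Let $I$ be the ring ideal generated by all $a(-pn)$ and all $a(-n)^p$, for $a\in\h$ and $n\ge1$.

The modes $a(n)$ with $n\ge0$ are derivations of the ring which kill these generators, so $I$ is a submodule. The operator $\sum_jx^jD_j$ is a ring homomorphism, and it sends $a(-n)$ to $\sum_j\binom{n+j-1}jx^ja(-n-j)$. When $p$ divides $n$, the coefficient vanishes unless $p$ divides $j$. Hence every $D_j$ preserves $I$, and $I$ is an ideal of the vertex algebra by skew symmetry. Put
$$H(\h)=S(\h)/I.$$
The group $O(\h)$ acts on this VOA by automorphisms, and $\so(\h)$ acts by derivations. Both act faithfully on $H(\h)_1=\h$.

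\begin{lem}[{[LM]}]\label{heis}
$H(\h)$ is holomorphic.
\end{lem}

\pf Let $M$ be an admissible module and $a\in\h$. Since $a(-p)\vac=0$, we have
$$0=\partial^{(p-1)}Y(a,z)=\sum_n\binom{-n-1}{p-1}a(n)z^{-n-p}.$$
The binomial coefficient is nonzero when $p$ divides $n$, so $a(n)=0$ on $M$ for such $n$. Since $a(-1)^p\vac=0$, the normally ordered $p$-th power of $Y(a,z)$ vanishes. This power equals $\sum_na(n)^pz^{-p(n+1)}$, so $a(n)^p=0$ for all $n$.

For $n>0$ prime to $p$, the operators $x=h_i(-n)$ and $y=n^{-1}h_i(n)$ satisfy $[y,x]=1$ and $x^p=y^p=0$. The algebra with these relations has dimension at most $p^2$ and acts irreducibly on $F[x]/(x^p)$. So it is a full matrix algebra, and each of its modules is $F[x]/(x^p)\otimes\ker y$. The algebras for different pairs $(i,n)$ commute. In particular $H(\h)$ is irreducible.

Apply this decomposition to the finitely many pairs with $n\le m$. It shows that $M(m)$ is spanned by monomials in the $h_i(-n)$ applied to homogeneous vectors of degree at most $m$ which are killed by $h_i(1),\dots,h_i(m)$ for all $i$. Such vectors are vacuum-like. So $M$ is a sum of shifted copies of $H(\h)$. \qed

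\medskip

\noindent{\bf Proof of Theorem \ref{main}.\ \,}
For $k\ge1$ choose $\h_k$ of dimension $0$ if $p^k\le N$, and of dimension $2$ or $3$ otherwise. Put
$$V=U\otimes\bigotimes_{k\ge1}H(\h_k)^{[p^k]}.$$
By Lemma \ref{voa}, $V$ is a VOA with the same Virasoro element as $U$. Clearly $V_n=U_n$ for $n\le N$. If two sequences of dimensions first differ at $k$, then the corresponding algebras have different dimensions in weight $p^k$. So we obtain continuum many isomorphism classes.

Statement (1) follows from Lemma \ref{heis}, Theorem \ref{inf} and Lemma \ref{vac}(2). Statement (2) is Proposition \ref{bad}.

The full product $\prod_kO(\h_k)$ acts faithfully on $V$, because each vector involves only finitely many factors. It contains an infinite elementary abelian $2$-group. Since $p$ is odd, commuting involutions in $GL_n(F)$ are simultaneously diagonalizable, so they generate a group of order at most $2^n$. This proves (3).

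Likewise $\prod_k\so(\h_k)$ embeds in $Der(V)$. Suppose that an element $\delta=(\delta_k)$ of this product equals $o(v)$. The vector $v$ involves only $U$ and the first $K$ factors, for some $K$. For $a\in\h_k$ with $k>K$, the modes of $a$ commute with $o(v)$, and so
$$\delta_ka=o(v)a_{-1}\vac=a_{-1}\delta\vac=0.$$
Hence $IDer(V)$ meets the product inside the direct sum $\bigoplus_k\so(\h_k)$. The direct sum has infinite codimension in the product, and (4) follows. \qed

\section{Example}

We now take $U=H(\h_0)$, for which everything can be computed.

\begin{thm}\label{exact}
Let $\h_0,\h_1,\dots$ be finite dimensional spaces with nondegenerate symmetric forms, and let $V=\bigotimes_{k\ge0}H(\h_k)^{[p^k]}$. Then $V$ is a holomorphic VOA, $o(V_1)=0$, and
$$Aut(V)=\prod_{k\ge0}O(\h_k),\qquad Der(V)=\prod_{k\ge0}\so(\h_k),\qquad IDer(V)=\bigoplus_{k\ge0}\so(\h_k).$$
\end{thm}

\pf The first assertion follows as in Section 4. The second holds because $V_1=\h_0$ and $a(0)=0$ for $a\in\h_0$.

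Let $g$ be an automorphism which is trivial on the factors of index less than $k$, and put $q=p^k$. Then $g$ preserves the space of vectors which are vacuum-like for those factors. This space is the product of the remaining factors, and its weight $q$ part is $\h_k$. For $a,b\in\h_k$ we have $a_{2q-1}b=(a,b)\vac$ in $V$, so $g$ acts on $\h_k$ orthogonally. As $\h_k$ generates the $k$-th factor, we may multiply $g$ by an element of $O(\h_k)$ to make it trivial on that factor too. By induction on $k$, every automorphism lies in $\prod_kO(\h_k)$. The same argument, with subtraction in place of multiplication, determines $Der(V)$.

The argument at the end of Section 4 gives $IDer(V)\subseteq\bigoplus_k\so(\h_k)$. Twisting does not change the operator $o(v)$, so for the reverse inclusion it suffices to show that $\so(\h)$ acts on $H(\h)$ by inner derivations. For $a,b\in\h$ and $j\ge0$,
$$o\bigl(a(-j-1)b(-1)\vac\bigr)=\sum_{p\nmid n}\binom{-n-1}j:\!a(n)b(-n)\!:.$$
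For $0\le j<p$, the coefficient $\binom{-n-1}j$ is a polynomial of degree $j$ in $n$ over the prime field. These polynomials span all functions on $\Z/p\Z$. So there is a vector $v$ with
$$o(v)=-\sum_{p\nmid n}n^{-1}:\!a(n)b(-n)\!:.$$
Then $o(v)\vac=0$, and $[o(v),c(m)]=(b,c)a(m)-(a,c)b(m)$ for all $c\in\h$ and $m\in\Z$. The maps $c\mapsto(b,c)a-(a,c)b$ span $\so(\h)$. \qed

\begin{rem}
Over $\C$, inner derivations come from $V_1$ [DG, Corollary 3.3]. Theorem \ref{exact} shows that this also fails over $F$, as soon as some $\h_k$ has dimension at least $2$.
\end{rem}

\begin{ex}
Take $\dim\h_k=1$ for all $k\ge0$. Then $V$ is a holomorphic VOA of central charge $1$, and $Aut(V)$ is a countably infinite direct product of groups of order $2$. Every positive integer is uniquely of the form $p^kn$ with $p\nmid n$, so
$$\sum_{m\ge0}(\dim V_m)\,x^m=\prod_{m\ge1}\fr0{1-x^{pm}}{1-x^m}.$$
Up to a power of $x=e^{2\pi i\tau}$, this is $\eta(p\tau)/\eta(\tau)$. Thus (a) and (b) fail even for a VOA whose graded dimension is an eta quotient.
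\end{ex}

\end{document}
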